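\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\bar{\mathcal{B}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pv}[2]{|\!|\!|#1|\!|\!|_{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Strong Lyapunov estimates for rough systems\\ without a flow transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duc and Jost showed that a rough differential equation with bounded diffusion coefficient is globally well posed, and has a random pullback attractor, whenever its drift has a strong Lyapunov function. We give a simpler proof, with the same constants. The rough integral is interpolated linearly in a clock that counts the length travelled by the drift and the variation of the noise. The Lyapunov estimate then follows from one application of the ordinary chain rule. The Doss--Sussmann transformation, the bounds on its Jacobian and the induction over stopping times are not needed. A single short argument gives upper semi-continuity of the attractor in the noise intensity and under convergent dyadic approximation.
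\end{abstract}

\section{Introduction}

If a function $V$ satisfies $\langle\nabla V,f\rangle\le d_1-d_2V$, the chain rule bounds $V$ along every solution of $\dot y=f(y)$. We look for an equally direct argument for the rough system
\begin{equation}\label{rde}
dy_t=f(y_t)\,dt+g(y_t)\,dx_t,\qquad y_t\in\R^d,
\end{equation}
where $x$ is a realization of an $\R^m$-valued noise with rough path lift $\bx=(x,\X)$. Here the chain rule produces a rough integral, which has no sign and need not have mean zero.

Fix $p\in(2,3)$ and write $\pv{\bx}{[s,t]}$ for the $p$-variation seminorm. The definitions are collected in Appendix \ref{setting}. We work in the setting of Duc and Jost \cite{DJ}.

\medskip\noindent
$(\mathbf H_f)$ The drift $f$ is locally Lipschitz.

\medskip\noindent
$(\mathbf H_g)$ $g\in C^3_b(\R^d,\R^{d\times m})$, and $C_g:=\max_{0\le k\le3}\|D^kg\|_\infty$.

\medskip\noindent
$(\mathbf H_X)$ The law $\mP$ of the noise is a shift invariant measure on the space $\Omega$ of $\frac1p$-H\"older rough paths, and $\pv{\bx}{[0,T]}$ has moments of all orders for every $T$.

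\medskip\noindent
The last assumption is what \cite{DJ} draws from its Kolmogorov type moment condition (see the proof of Lemma 13 there). True roughness and ergodicity, also assumed there, will not be used.

The usual tool for a superlinear drift is the Doss--Sussmann transformation \cite{Sus}, applied to rough systems in \cite{RS,Duc22}. Writing $y_t=\phi_t(z_t)$, where $\phi$ is the flow of $d\phi=g(\phi)\,dx$, one obtains
\[
\dot z_t=(Id+\psi_t)f(z_t+\eta_t),
\]
with $\psi_t$ and $\eta_t$ small for a short time. Duc and Jost call $V$ a \emph{strong Lyapunov function} if the classical inequality survives all perturbations with $\|\psi\|,\|\eta\|\le\lambda$. From this they deduce global well-posedness, an explicit bound on $V(y_t)$ and a pullback attractor. Their proof needs the differentiability of $\phi$, a bound on its inverse Jacobian and a rough change of variables. The transformation is restarted at a sequence of stopping times, and the errors are summed by induction. A discrete version of this method is developed in \cite{Duc26}.

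The definition does not ask where $\psi$ and $\eta$ come from, and we produce them differently. Measure time by the clock
\[
\Lambda_t=\int_0^t\|f(y_s)\|\,ds+w_t,
\]
where $w_t$ is essentially a multiple of $\pv{\bx}{[0,t]}^p$. In this clock the drift has speed at most one, however large $f$ is. As a result the rough integral $\int g(y)\,dx$ oscillates by at most $\lambda$ per unit of $\Lambda$. Replacing it by its piecewise linear interpolation in $\Lambda$ turns $y$ into a path $z$ of bounded variation with
\[
\|y-z\|\le\lambda,\qquad dz=\big(f(y)+\|f(y)\|v\big)\,dt+v\,dw,\qquad\|v\|\le\lambda .
\]
The error $\|f(y)\|v$ equals $\psi f(y)$ for a rank one matrix with $\|\psi\|\le\lambda$, so the definition allows it. The error $v\,dw$ has total mass controlled by the noise. The chain rule for $V(z)$ finishes the proof.

Several ingredients are known. The oscillation bound is Davie's bisection argument \cite{Davie}. Reparametrization by a control is classical \cite[Chapter 5]{FV}, and here it replaces the greedy times of \cite{CLL}. The rough integral is treated as an additive forcing in \cite{BCMW}, where it is also mollified at a scale depending on the solution, and in \cite{LY}. Both works restrict the growth of the drift. The passage to attractors and their semi-continuity follows \cite{CDF,FS,CLR}. What appears to be new is the interpolation in the arc length of the drift, with the error absorbed by $\psi$.

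Theorems \ref{main}, \ref{attr} and \ref{usc}(i) below give Theorems 9, 15 and 17 of \cite{DJ}. Theorem \ref{usc}(ii) gives Theorem 21 of \cite{DJ} on dyadic approximation, with the properties of the dyadic lifts used in its proof stated as an assumption. Example \ref{area} shows that the statement is false without such an assumption. We use no lemma from \cite{DJ}, and the only result on rough equations that we quote is the textbook theorem for equations without drift. The separate results of \cite{DJ} on numerical schemes, local stability and neural networks are not discussed.

\section{Strong Lyapunov functions}

Following \cite{DJ}, a continuous, strictly increasing, unbounded function $\kappa:\R_+\to\R_+$ is called \emph{tempered} if
\begin{equation}\label{temp}
\limsup_{a\downarrow0}\ \limsup_{t\to\infty}\ \tfrac1t\log\kappa(e^{at})=0 .
\end{equation}

\noindent
$(\mathbf H_V)$ There are $V\in C^1(\R^d,\R_+)$, functions $\alpha,\beta$ with $\alpha,\alpha^{-1},\beta$ tempered, and constants $\lambda\in(0,1)$ and $L_V,C_\lambda,\delta>0$ such that, for all $z\in\R^d$,
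\begin{gather}
\alpha(\|z\|)\le V(z)\le\beta(\|z\|),\qquad\|\nabla V(z)\|\le L_V,\notag\\
\langle\nabla V(z),(Id+\psi)f(z+\eta)\rangle\le C_\lambda-\delta V(z)\quad\text{whenever }\|\psi\|,\|\eta\|\le\lambda.\label{strong}
\end{gather}

\begin{remark}\label{poly}
The inner limit in \eqref{temp} equals $a\limsup_{s\to\infty}\log\kappa(s)/\log s$. So $\kappa$ is tempered exactly when it is bounded by a polynomial, and the extra polynomial growth hypothesis in the moment statements of \cite{DJ} always holds. We shall use the polynomial bound for $\alpha^{-1}$, and the bound $V(z)\le V(0)+L_V\|z\|$ in place of $\beta$.
\end{remark}

For any continuous path $y$ we write $y_{s,t}=y_t-y_s$ and
\begin{equation}\label{I}
I_t:=y_t-y_0-\int_0^tf(y_s)\,ds .
\end{equation}
If $y$ solves \eqref{rde}, then $I$ is the rough integral. The key lemma involves no rough paths.

\begin{lemma}\label{key}
Assume $(\mathbf H_f)$ and $(\mathbf H_V)$. Let $y$ be a continuous path on $[0,T]$, let $w$ be continuous and strictly increasing with $w_0=0$, and put $\Lambda_t=\int_0^t\|f(y_s)\|\,ds+w_t$. Suppose that $\Lambda_T$ is an integer and that, for some $\mu\le\lambda$,
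\[
\|I_{s,t}\|\le\mu\quad\text{whenever }0\le\Lambda_{s,t}\le1 .
\]
Then
\[
V(y_T)\le e^{-\delta T}\Big[V(y_0)-\frac{C_\lambda}{\delta}\Big]+\frac{C_\lambda}{\delta}+L_V\,\mu\,w_T .
\]
\end{lemma}

\begin{proof}
Define $t_j$ by $\Lambda_{t_j}=j$ for $j=0,\dots,\Lambda_T$. On $[t_j,t_{j+1}]$ put
\[
J_t:=I_{t_j}+(\Lambda_t-j)\,I_{t_j,t_{j+1}},\qquad z_t:=y_0+\int_0^tf(y_s)\,ds+J_t .
\]
The path $z$ is continuous and of bounded variation, with $z_0=y_0$ and $z_T=y_T$. The difference $\eta_t:=y_t-z_t=I_t-J_t$ is a convex combination of $I_t-I_{t_j}$ and $I_t-I_{t_{j+1}}$, so $\|\eta_t\|\le\lambda$. For $t\in[t_j,t_{j+1})$ set
\[
v_t:=I_{t_j,t_{j+1}},\qquad\psi_t:=\frac{v_t\,f(y_t)^{\rm T}}{\|f(y_t)\|}\qquad(\psi_t:=0\text{ if }f(y_t)=0).
\]
Then $\|\psi_t\|\le\|v_t\|\le\mu\le\lambda$ and
\[
dz_t=f(y_t)\,dt+v_t\,d\Lambda_t=(Id+\psi_t)f(z_t+\eta_t)\,dt+v_t\,dw_t .
\]
The chain rule for Stieltjes integrals and \eqref{strong} give
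\begin{equation}\label{dV}
dV(z_t)\le\big(C_\lambda-\delta V(z_t)\big)\,dt+L_V\mu\,dw_t .
\end{equation}
Multiply by $e^{-\delta(T-t)}\le1$ and integrate over $[0,T]$.
\end{proof}

\section{Asymptotic dynamics and pullback attractors}

Put $G:=Dg\,g$. A continuous path $y$ \emph{solves} \eqref{rde} on $[0,T]$ if, with $I$ as in \eqref{I},
\begin{equation}\label{Q}
Q_{s,t}:=I_{s,t}-g(y_s)x_{s,t}-G(y_s)\X_{s,t}=O(|t-s|^{3/p}).
\end{equation}
This is Davie's definition, which is equivalent to the one by controlled paths \cite[Section 8.7]{FH}.

Fix any $C_p\ge(1-2^{1-3/p})^{-1}$. Every constant for which the sewing lemma holds satisfies this inequality, as one sees by applying that lemma to $(t-s)^{3/p}$. So $C_p$ may be taken to be the constant of \cite{DJ}.

\begin{lemma}\label{osc}
Assume $(\mathbf H_f)$ and $(\mathbf H_g)$, and let $y$ solve \eqref{rde} on $[0,T]$. Let $0\le\sigma\le1/(8C_p)$ and $\kappa>0$. Suppose that $\Lambda$ is continuous and, for all $s\le t$,
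\[
\Lambda_{s,t}\ge\kappa(t-s),\quad\ \int_s^t\|f(y_r)\|\,dr\le\Lambda_{s,t},\quad\ C_g\|x_{s,t}\|\le\sigma\Lambda_{s,t}^{1/p},\quad\ C_g^2\|\X_{s,t}\|\le\sigma^2\Lambda_{s,t}^{2/p}.
\]
Then $\|I_{s,t}\|\le8C_p\sigma$ whenever $0\le\Lambda_{s,t}\le1$.
\end{lemma}

\begin{proof}
By \eqref{Q} and the first condition,
$M:=\sup\{\|Q_{s,t}\|\Lambda_{s,t}^{-3/p}:0<\Lambda_{s,t}\le1\}$ is finite. Fix $s<t$ with $h:=\Lambda_{s,t}\le1$, and choose $u$ with $\Lambda_{s,u}=\Lambda_{u,t}=h/2$. By \eqref{I} and \eqref{Q},
\[
y_{s,u}=g(y_s)x_{s,u}+e,\qquad\|e\|\le h+\sigma^2h^{2/p}+Mh^{3/p}\le(1+\sigma^2+M)h^{2/p}.
\]
Chen's relation gives
\[
Q_{s,t}-Q_{s,u}-Q_{u,t}=\big[g(y_u)-g(y_s)-Dg(y_s)g(y_s)x_{s,u}\big]x_{u,t}+\big[G(y_u)-G(y_s)\big]\X_{u,t}.
\]
Comparing $g(y_u)$ with $g(y_s+g(y_s)x_{s,u})$ and using Taylor's formula, we bound the first bracket by $C_g(\|e\|+\frac12\sigma^2h^{2/p})$. The second is at most $2C_g^2\|y_{s,u}\|$. Since $\sigma\le\frac18$, the right hand side has norm at most
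\[
\Big[\sigma\big(1+\tfrac32\sigma^2+M\big)+2\sigma^2\big(1+\sigma+\sigma^2+M\big)\Big]h^{3/p}\le2\sigma(1+M)h^{3/p}.
\]
Also $\|Q_{s,u}\|+\|Q_{u,t}\|\le2^{1-3/p}Mh^{3/p}$. Taking the supremum over $s,t$ yields $M\le2^{1-3/p}M+2\sigma(1+M)$. Hence $M\le2C_p\sigma(1+M)\le2C_p\sigma+M/4$, so $M\le3C_p\sigma$. Finally $\|I_{s,t}\|\le\sigma+\sigma^2+M\le8C_p\sigma$.
\end{proof}

The main theorem follows by combining the two lemmas.

\begin{theorem}\label{main}
Assume $(\mathbf H_f)$, $(\mathbf H_g)$ and $(\mathbf H_V)$. For every $\frac1p$-H\"older rough path $\bx$ and every $y_0\in\R^d$, equation \eqref{rde} has a unique solution on each interval $[0,T]$. It depends continuously on $(y_0,\bx)$ in the supremum norm, and
\begin{equation}\label{est}
V(y_t)\le e^{-\delta t}\Big[V(y_0)-\frac{C_\lambda}{\delta}\Big]+\frac{C_\lambda}{\delta}+H\big(\pv{\bx}{[0,t]}\big),\qquad t\in[0,T],
\end{equation}
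where $H(\xi):=L_V(16C_pC_g)^p\lambda^{1-p}\xi^p+8L_VC_pC_g\xi$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We show that every solution satisfies \eqref{est}. It suffices to treat $t=T>0$. Fix $\xi>\pv{\bx}{[0,T]}$ and put $b:=8C_pC_g\xi$. Choose the real number $n$ with
\[
(b/\lambda)^p<n\le(b/\lambda)^p+1,\qquad n+\int_0^T\|f(y_s)\|\,ds\in\N .
\]
Define
\[
w_t:=n\,\xi^{-p}\big(\pv{\bx}{[0,t]}^p+ct\big),
\]
where $c>0$ is chosen so that $w_T=n$. Let $\Lambda$ be as in Lemma \ref{key}, so that $\Lambda_T$ is an integer. By superadditivity, $\pv{\bx}{[s,t]}^p\le\xi^p\Lambda_{s,t}/n$. Thus Lemma \ref{osc} applies with $\sigma=C_g\xi n^{-1/p}$, because
\[
\mu:=8C_p\sigma=bn^{-1/p}\le\lambda<1 .
\]
Its conclusion is the hypothesis of Lemma \ref{key}, whose error term is
\[
L_V\mu w_T=L_Vb\,n^{1-1/p}\le L_Vb\big[(b/\lambda)^{p-1}+1\big]\le H(\xi).
\]
Letting $\xi\downarrow\pv{\bx}{[0,T]}$ proves \eqref{est}.

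\textbf{Step 2.} By Step 1, every solution on an interval $[0,T']\subset[0,T]$ stays in the ball of radius
\[
\ell:=\alpha^{-1}\big(V(y_0)+C_\lambda/\delta+H(\pv{\bx}{[0,T]})\big).
\]
Replace $f$ by a bounded Lipschitz function that agrees with it on the ball of radius $\ell+1$. The new equation is well posed (Lemma \ref{local} in the Appendix). Its solution solves \eqref{rde} until it reaches norm $\ell+1$, so it never does. Conversely, every solution of \eqref{rde} solves the new equation. This proves existence and uniqueness. Continuity follows from Lemma \ref{local}, since one cut-off serves all nearby $(y_0,\bx)$.
\end{proof}

\begin{remark}
(i) Step 1 gives \eqref{est} with $8$ in place of $16$. It uses only that $f$ is continuous and $g\in C^2_b$.

(ii) As in \cite{DJ}, the right hand side of \eqref{strong} may be replaced by $\gamma(V(z))$, where $\gamma$ is one-sided Lipschitz with constant $L_\gamma$. Let $\dot u=\gamma(u)$ and $u_0=V(y_0)$. The analogue of \eqref{dV} shows that $F_t=(V(z_t)-u_t)^+$ satisfies $dF\le L_\gamma F\,dt+L_V\mu\,dw$. Hence $V(y_t)\le u_t+\max\{1,e^{L_\gamma t}\}H(\pv{\bx}{[0,t]})$.

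(iii) If $g$ is constant, \eqref{strong} is needed only for $\psi=0$. Indeed $I_{s,t}=gx_{s,t}$, so one can take $\Lambda=w$ with $n$ an integer, and then $dz=f(y)\,dt+v\,dw$.
\end{remark}

From now on all four assumptions are in force. Let $\varphi(t,\omega)y_0$, $t\ge0$, be the solution driven by $\bx(\omega)$. By Theorem \ref{main}, $\varphi$ is continuous, and uniqueness gives the cocycle property $\varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\varphi(s,\omega)$.

Call a function on $\R_+$ \emph{subexponential} if it is $O(e^{at})$ for every $a>0$. Write $|D|=\sup_{u\in D}\|u\|$, and let $d_H(\cdot|\cdot)$ be the Hausdorff semi-distance. A random set $D$ is \emph{tempered} if $|D(\theta_{-t}\omega)|$ is subexponential as $t\to\infty$. A \emph{global pullback attractor} is a compact tempered random set $\cA$ such that $\varphi(t,\omega)\cA(\omega)=\cA(\theta_t\omega)$ for $t\ge0$ and
\begin{equation}\label{attract}
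\lim_{t\to\infty}d_H\big(\varphi(t,\theta_{-t}\omega)D_t\,\big|\,\cA(\omega)\big)=0
\end{equation}
for $D_t=D(\theta_{-t}\omega)$ with $D$ tempered. Two such sets attract each other, so there is at most one.

We work on the $\theta$-invariant Borel set
\[
\Omega_0:=\big\{\omega:\ t\mapsto\pv{\bx(\omega)}{[-t-1,-t]}\text{ is subexponential}\big\}.
\]
It has full measure. Indeed, $\E\pv{\bx}{[-2,0]}<\infty$ and the Borel--Cantelli lemma give $\pv{\bx}{[-k-2,-k]}=O(k)$ almost surely. Fix $\varepsilon>0$ and set
\begin{equation}\label{R}
R(\omega):=\sum_{k\ge0}e^{-\delta k}H\big(\pv{\bx(\omega)}{[-k-1,-k]}\big),\qquad r(\omega):=\alpha^{-1}\big(C_\lambda/\delta+R(\omega)+\varepsilon\big).
\end{equation}
Let $B(\omega)$ be the closed ball of radius $r(\omega)$ about the origin.

\begin{proposition}\label{pull}
We have $r\in\cL^\rho$ for all $\rho\ge1$. For $\omega\in\Omega_0$, the functions $R(\theta_{-t}\omega)$ and $r(\theta_{-t}\omega)$ of $t$ are continuous and subexponential, and
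\begin{equation}\label{pb}
V\big(\varphi(t,\theta_{-t}\omega)u\big)\le e^{-\delta t}\big(V(0)+L_V\|u\|\big)+C_\lambda/\delta+R(\omega),\qquad t\ge0,\ u\in\R^d .
\end{equation}
\end{proposition}

\begin{proof}
Minkowski's inequality and $(\mathbf H_X)$ give $R\in\cL^\rho$ for all $\rho$. For $\omega\in\Omega_0$ and $0<a<\delta$, the $k$th term of $R(\theta_{-t}\omega)$ is continuous in $t$ and is $O(e^{-\delta k}e^{a(t+k)})$. So the sum is continuous and $O(e^{at})$. These properties pass to $r$ by Remark \ref{poly}. For \eqref{pb}, apply \eqref{est} successively on $[-t,-\lfloor t\rfloor]$ and on the unit intervals that make up $[-\lfloor t\rfloor,0]$.
\end{proof}

\begin{theorem}\label{attr}
The set
\[
\cB(\omega):=\overline{\bigcup_{t\ge0}\varphi(t,\theta_{-t}\omega)B(\theta_{-t}\omega)}
\]
is a compact tempered random set with $\varphi(s,\omega)\cB(\omega)\subset\cB(\theta_s\omega)$ for $s\ge0$.\footnote{Forward invariance is printed as an equality in \cite[Theorem 15]{DJ}. The inclusion is what is proved there, and equality fails already for $\dot y=-y$.} The global pullback attractor exists and equals
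\[
\cA(\omega)=\bigcap_{n\ge0}\varphi(n,\theta_{-n}\omega)\cB(\theta_{-n}\omega)=\lim_{n\to\infty}\varphi(n,\theta_{-n}\omega)\cB(\theta_{-n}\omega).
\]
It lies in $B(\omega)$, so $|\cA|\in\cL^\rho$ for all $\rho\ge1$. Moreover, \eqref{attract} holds for every $\omega\in\Omega_0$ and every family of sets with $e^{-\delta t}|D_t|\to0$.
\end{theorem}

\begin{proof}
If $e^{-\delta t}|D_t|\to0$, then \eqref{pb} gives
\begin{equation}\label{absorb}
\varphi(t,\theta_{-t}\omega)D_t\subset B(\omega)\quad\text{for all large }t .
\end{equation}
It also shows that on $\cB(\omega)$
\[
V\le V(0)+L_V\sup_{s\ge0}e^{-\delta s}r(\theta_{-s}\omega)+C_\lambda/\delta+R(\omega).
\]
This bound is finite, and it is subexponential along $\theta_{-t}\omega$ by Proposition \ref{pull}. Hence $\cB$ is compact and tempered. It is measurable, being the closure of the random points $\varphi(t,\theta_{-t}\omega)\big(r(\theta_{-t}\omega)u\big)$ with rational $t\ge0$ and rational $u$ in the unit ball. Forward invariance follows from the cocycle property and the continuity of $\varphi$.

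Consequently the nonempty compact sets $K_t(\omega):=\varphi(t,\theta_{-t}\omega)\cB(\theta_{-t}\omega)$ decrease in $t$. They converge in the Hausdorff metric to their intersection $\cA(\omega)$, which is therefore a nonempty compact tempered random set. Letting $t\to\infty$ in $\varphi(s,\omega)K_t(\omega)=K_{t+s}(\theta_s\omega)$ proves invariance. For fixed $s$, \eqref{absorb} applied at $\theta_{-s}\omega$ shows that $\varphi(t,\theta_{-t}\omega)D_t\subset K_s(\omega)$ for large $t$. This proves \eqref{attract}. Finally, \eqref{absorb} with $D_t=\cA(\theta_{-t}\omega)$ gives $\cA(\omega)\subset B(\omega)$.
\end{proof}

We turn to semi-continuity. For $g=0$, Theorem \ref{attr} gives the global attractor $\cA^0$ of $\dot y=f(y)$. Let $\pi^n\omega\in\Omega$ be the canonical lift of the piecewise linear interpolation of $x(\omega)$ on $2^{-n}\Z$. The map $\pi^n$ commutes with integer shifts. For these approximations we assume the following.

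\medskip\noindent
$(\mathbf H_\pi)$ Almost surely $\pi^n\omega\to\omega$ in $\Omega$, and $\sup_n\pv{\bx(\pi^n\omega)}{[-2,0]}$ has moments of all orders.

\medskip\noindent
The proof of \cite[Theorem 21]{DJ} uses this convergence and a pathwise bound that is stronger than the moment condition. Assumption $(\mathbf H_\pi)$ holds for fractional Brownian motion with Hurst index in $(\frac1p,\frac12]$ and its natural lift. In that case the H\"older distance from $\pi^n\omega$ to $\omega$ on compact intervals decays geometrically in every $\cL^\rho$ \cite[Theorem 15.42]{FV}.

\begin{theorem}\label{usc}
The following limits hold almost surely and in $\cL^\rho$ for every $\rho\ge1$.
\begin{itemize}
\item[(i)] $d_H(\cA(\omega)\,|\,\cA^0)\to0$ as $C_g\to0$.
\item[(ii)] Under $(\mathbf H_\pi)$, $d_H(\cA(\pi^n\omega)\,|\,\cA(\omega))\to0$ as $n\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
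In both cases we have a sequence of coefficients and drivers $(g_n,\omega_n)$, with cocycles $\varphi_n$ and attractors $\cA_n$. In (i), $\omega_n=\omega$ and $1\ge C_{g_n}\to0$. In (ii), $g_n=g$ and $\omega_n=\pi^n\omega$. Let $\varphi_\infty$ and $\cA_\infty$ belong to the limit system, which is $(0,\omega)$ in (i) and $(g,\omega)$ in (ii).

\textbf{Step 1: a common bound.} Put $\zeta(\omega):=\sup_n\pv{\bx(\omega_n)}{[-2,0]}$. Define $r^*$ as $r$ in \eqref{R}, with $\zeta(\theta_{-k}\omega)$ as the argument of $H$, and with $C_g=1$ in case (i). Then $r^*\in\cL^\rho$ for all $\rho$. Almost surely $\zeta(\theta_{-k}\omega)=O(k)$, so all $\omega_n$ lie in $\Omega_0$ and $r^*(\theta_{-j}\omega)$ grows at most polynomially in $j\in\N$. Let $D_j$ be the closed ball of radius $r^*(\theta_{-j}\omega)$. By Theorem \ref{attr},
\[
\cA_n(\theta_{-j}\omega_n)\subset D_j\qquad\text{for all }n,j\in\N .
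\]

\textbf{Step 2: finite times.} For fixed $j$ we claim that
\[
\Delta_{n,j}:=\sup_{u\in D_j}\big\|\varphi_n(j,\theta_{-j}\omega_n)u-\varphi_\infty(j,\theta_{-j}\omega)u\big\|\to0\qquad(n\to\infty).
\]
In (ii) this follows from the continuity of $\varphi$ and the compactness of $D_j$. In (i), \eqref{est} confines all the solutions involved to one ball. On it $f$ is bounded by some $K\ge1$ and has a Lipschitz constant $L$. For large $n$, Lemma \ref{osc} applies with $\Lambda_t=Kt$ and $\sigma=cC_{g_n}$, where $c$ depends only on the H\"older norms of $\bx(\omega)$ on $[-j,0]$. It gives $\|I_t\|\le8C_p\sigma(Kj+1)$ on $[0,j]$. By Gronwall's lemma, $\Delta_{n,j}\le8C_p\sigma(Kj+1)e^{Lj}\to0$.

\textbf{Step 3.} By invariance and Step 1,
\[
d_H\big(\cA_n(\omega_n)\,\big|\,\cA_\infty(\omega)\big)\le\Delta_{n,j}+d_H\big(\varphi_\infty(j,\theta_{-j}\omega)D_j\,\big|\,\cA_\infty(\omega)\big).
\]
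Let $n\to\infty$ and then $j\to\infty$, using \eqref{attract}. This gives almost sure convergence. The left hand side is at most $r^*+|\cA_\infty|$, so dominated convergence gives convergence in $\cL^\rho$.
\end{proof}

\begin{example}\label{area}
Part (ii) fails if $(\mathbf H_\pi)$ is simply dropped. Take $d=1$, $m=2$, $f(y)=-y$ and $g(y)=(\cos y,\sin y)$. Then $V(z)=\sqrt{1+z^2}$ satisfies $(\mathbf H_V)$ with $\lambda=\delta=\frac12$ and $C_\lambda=2$. Let $\omega$ be the Stratonovich lift of planar Brownian motion. For $c\in2\pi\N$, obtain $\omega^c$ by adding $c(t-s)(e_1\otimes e_2-e_2\otimes e_1)$ to $\X_{s,t}$. The noise $\omega^c$ satisfies $(\mathbf H_X)$, and also all the noise assumptions of \cite{DJ}.

Since $G(y)(e_1\otimes e_2-e_2\otimes e_1)=1$, passing from $\omega$ to $\omega^c$ adds $c$ to the drift. As $g$ is $2\pi$-periodic, $\cA(\omega^c)=\cA(\omega)+c$. But $\pi^n\omega^c=\pi^n\omega$, so Theorem \ref{usc}(ii) for $\omega$ yields
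\[
\liminf_{n\to\infty}d_H\big(\cA(\pi^n\omega^c)\,\big|\,\cA(\omega^c)\big)\ge c-2|\cA(\omega)| .
\]
For large $c$ the right hand side is positive with positive probability.
\end{example}

\section{Appendix}

\subsection{Rough paths and the random setting}\label{setting}

Tensors carry norms for which the usual product inequalities hold, for instance Hilbert--Schmidt norms. A $\frac1p$-H\"older rough path is a pair $\bx=(x,\X)$ that satisfies Chen's relation
\[
\X_{s,t}-\X_{s,u}-\X_{u,t}=x_{s,u}\otimes x_{u,t},
\]
with $x_{s,t}=O(|t-s|^{1/p})$ and $\X_{s,t}=O(|t-s|^{2/p})$ on compact intervals. Convergence of rough paths means convergence in these two H\"older seminorms on compact intervals. The map $G=Dg\,g$ acts by $G(y)(a\otimes b)=\big(Dg(y)[g(y)a]\big)b$. As in \cite{DJ},
\[
\pv{\bx}{[s,t]}^p:=\sup_\Pi\sum_{[u,v]\in\Pi}\|x_{u,v}\|^p+\sup_\Pi\sum_{[u,v]\in\Pi}\|\X_{u,v}\|^{p/2},
\]
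where $\Pi$ runs over the partitions of $[s,t]$. This quantity is superadditive in the interval. It is also continuous: by Chen's relation and the H\"older bounds, moving an endpoint by $h$ changes it by $O(h^{1/p})$.

The space $\Omega$ is the closure of the smooth rough paths on $\R$ with $x_0=0$, equipped with its Borel $\sigma$-algebra. We write $\bx(\omega)$ for the rough path $\omega$. The shift, defined by $\bx(\theta_h\omega)_{s,t}=\bx(\omega)_{s+h,t+h}$, is a continuous flow on $\Omega$. See \cite{BRS} for this setting.

\subsection{Bounded Lipschitz drifts}

The next lemma is standard. For completeness we derive it from the theorem for equations without drift \cite[Theorems 8.3 and 8.5]{FH}, which reads as follows. For $F\in C^3_b$, the equation $dy=F(y)\,dx$ has a unique solution on $[0,1]$, and in H\"older seminorms
\[
\|y-\tilde y\|_{1/p}\le C\big(\|y_0-\tilde y_0\|+\|x-\tilde x\|_{1/p}+\|\X-\tilde\X\|_{2/p}\big).
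\]
Here $C$ depends only on $p$, $F$ and a bound for the H\"older norms of the two rough paths.

\begin{lemma}\label{local}
If $f$ is bounded and Lipschitz and $g\in C^3_b$, then \eqref{rde} has a unique solution on $[0,T]$. It depends continuously on $(y_0,\bx)$ in the supremum norm.
\end{lemma}

\begin{proof}
For a continuous path $u$ with $\|u\|_\infty\le\|f\|_\infty$ put $A_t=\int_0^tu_s\,ds$. Extend $\bx$ to a rough path over $(A,x)$, defining the iterated integrals that involve $A$ as Riemann--Stieltjes integrals. They are $O(|t-s|^{1+1/p})$, so they are negligible in \eqref{Q}, and the extension is locally Lipschitz in $(u,\bx)$. The quoted theorem with $F=(Id,g)$ gives a unique solution $y^u$ of $dy=dA+g(y)\,dx$, and
\[
\|y^u-y^{\tilde u}\|_{\infty,[0,\tau]}\le C\tau^{1/p}\|u-\tilde u\|_{\infty,[0,\tau]},\qquad\tau\le1 .
\]
The solutions of \eqref{rde} correspond to the fixed points of $u\mapsto f(y^u)$. This map depends continuously on $(y_0,\bx)$. It is a contraction once $\tau$ is small in terms of $p$, $f$, $g$ and a bound for the H\"older norms of $\bx$. Apply Banach's theorem and cover $[0,T]$ by intervals of length $\tau$.
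\end{proof}

\end{document}
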